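\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{\vspace{-0.8cm}Random 2-complexes are simply connected\\ before they are shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLAIM}[THM]{Claim}

\newcommand{\subs}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}

\begin{document}
\maketitle

\begin{abstract}
The triadic process in the random 2-complex $Y_2(n,p)$ starts from a spanning tree and keeps adding the third edge of any face that has two edges present. Kor\'andi, Peled and Sudakov showed that a star grows to the complete graph once $p$ passes $\frac{1}{2\sqrt n}$. They conjectured that no tree does better, even if it is chosen after seeing the complex. We prove a lower bound of the conjectured order that holds for all trees simultaneously: there is an $\eta>0$ such that if $\frac{256}{27}np^2\le 1+\eta$, then with high probability every tree stops at $O(n^{3/2})$ edges. This bound lies strictly above the density at which, by a theorem of Luria and Peled, the complex is already simply connected. Hence there is a range of densities in which $Y_2(n,p)$ is simply connected, but is not shellable, contains no collapsible hypertree and has no perfect discrete Morse function.
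\end{abstract}

\section{Introduction}

In the {\em triadic process} of Kor\'andi, Peled and Sudakov \cite{KPS}, a graph grows by closing those triangles that a random environment allows. The environment is the Linial--Meshulam complex $Y=Y_2(n,p)$ \cite{LM}. It has vertex set $[n]$ and all possible edges, and each triple is a face with probability $p$, independently of the others. The process begins with a spanning tree $T$, and whenever exactly two edges of a face of $Y$ are present, it adds the third. The final graph does not depend on the order of the steps. If it is complete, then $T$ {\em propagates}.

It was proved in \cite{KPS} that the threshold for a star to propagate is $\frac{1}{2\sqrt n}$, and that below this threshold the process stops at $O(n^{3/2})$ edges. The authors conjectured that below the same threshold no tree propagates at all. The difficulty is that there are $n^{n-2}$ trees, and one may pick among them after looking at $Y$. Our main result controls all of them at once. Throughout the paper, $\gamma=4^4/3^3$.

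\begin{THM}\label{thm:main}
There is a constant $\eta>0$ with the following property. If $\gamma np^2\le 1+\eta$ and $n$ is large enough, then with probability at least $1-e^{-\eta n}$ the triadic process stops at $O(n^{3/2})$ edges for every spanning tree simultaneously.
\end{THM}

So the threshold for the existence of a propagating tree lies between $(\gamma^{-1/2}+\eps)/\sqrt n$ and $\frac{1}{2\sqrt n}$ for some $\eps>0$, where $\gamma^{-1/2}=0.3247\ldots$. We do not prove the full conjecture, and the $\eta$ we obtain is very small. The point of the theorem is that $\eta$ is positive, for a reason that comes from topology.

\medskip

If some tree propagates, then $Y$ is simply connected. Babson, Hoffman and Kahle \cite{BHK} showed that $Y$ is not simply connected with high probability (whp) when $p\le n^{-\alpha}$ for a fixed $\alpha>1/2$. To our knowledge, this was the best lower bound in the literature that applies to all trees. Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii \cite{CPSTZ} used the same topological obstruction to find the exponent in the corresponding problem for clique complexes of random graphs.

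In the other direction, the upper bound of \cite{BHK} on the threshold for simple connectivity was improved in \cite{GW} and \cite{KPS}, and then by Luria and Peled \cite{LP}. They proved that if $\gamma np^2$ is a constant larger than 1, then $Y$ is whp simply connected, and they conjectured that this is sharp. Here $\gamma$ is Tutte's growth constant for planar triangulations \cite{Tutte}. Theorem~\ref{thm:main} therefore reaches into a range where the topological obstruction has already disappeared.

This separates the topology of $Y$ from its combinatorics. A {\em collapsible hypertree} is a 2-complex with complete 1-skeleton that can be reduced to a tree by repeatedly deleting an edge that lies in a single face, together with that face. Collapsible hypertrees, shellings and discrete Morse functions \cite{Forman} without critical edges are standard combinatorial certificates of simple connectivity. All three arrive late.

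\begin{COR}\label{cor:top}
Suppose $\gamma np^2$ is a constant in $(1,1+\eta]$. Then whp $Y_2(n,p)$ is simply connected, but
\begin{enumerate}
\item it contains no collapsible hypertree,
\item it is not shellable, and
\item every discrete Morse function on it has a critical edge.
\end{enumerate}
These three statements remain true after adding any $\frac{\eta n}{5\log n}$ faces.
\end{COR}
\begin{proof}
Simple connectivity is the theorem of \cite{LP}. Each of the three certificates yields a propagating tree. For a collapsible hypertree, run the collapses backwards. In a shelling, each face after the first meets the earlier faces in one, two or three edges, and in the first case it brings a new vertex. Put two edges of the first face into $T$, and one of the two new edges of each face that brings a new vertex. Then $T$ is a spanning tree that propagates. If a discrete Morse function has no critical edge, then the edges matched with vertices form a forest. Acyclicity of the matching orders the other edges so that each is added by the face it is matched with. So the forest propagates, and in particular it is a spanning tree.

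Finally, let $I$ be a fixed set of $a$ triples. Since $Y\cup I$ is distributed as $Y$ conditioned on $I\subs Y$, it has a propagating tree with probability at most $p^{-a}e^{-\eta n}$. The sum over all $I$ is at most $n^{4a}e^{-\eta n}=o(1)$ when $a\le\frac{\eta n}{5\log n}$.
\end{proof}

\subsection{Proof outline}

We stop the process when it first builds a {\em nucleus}. Roughly speaking, this is a small part of the graph whose spectral radius has order $\sqrt n$ for some reason other than a single large star. The faces used so far form a collapsible complex, in which the cycles of the nucleus can be filled. Cutting such a filling along the edges where it branches leaves a family of planar triangulations, and we count these families by a first moment argument.

Each interior vertex of a planar triangulation multiplies the first moment by $\gamma np^2=1+\eta$. This is the source of simple connectivity in \cite{LP}, where discs filling different cycles may reuse the same vertices. Inside one collapsible complex, a vertex can essentially play this role only once, so the total gain is $e^{O(\eta n)}$. On the other hand, a nucleus costs $e^{-\Omega(n)}$, with a constant that does not depend on $\eta$.

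Most of the work goes into the branching edges. There may be more than $n$ of them, so they can be glued in superexponentially many ways, and we count the gluings with the norm of a weighted adjacency matrix. We also borrow two familiar ideas. As in \cite{AL}, we replace a large witness by one of a convenient size. As in \cite{JOR}, we bound the probability of a rich configuration by counting its many smaller subconfigurations.

\medskip

Section~\ref{sec:diag} turns fillings into objects that we call diagrams, and Section~\ref{sec:calc} counts them. In Section~\ref{sec:proc} we apply the count to the process and prove Theorem~\ref{thm:main}. Section~\ref{sec:last} lists some open problems.

Notation: We identify a graph $H$ with its edge set, so $|H|$ is the number of edges. We write $\|H\|$ for the spectral radius of its adjacency matrix, also when the edges have nonnegative weights. This is monotone and subadditive, and $\|H\|\le\sqrt{2|H|}$ for unweighted $H$. With the weights $(\deg u\cdot\deg v)^{-1/2}$ every graph has norm at most 1, and hence $\|H\|\le\max_{uv\in H}\sqrt{\deg u\cdot\deg v}$. Homology is taken with integer coefficients. Rounding is ignored where it does not matter.

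\section{Diagrams}\label{sec:diag}

A {\em piece} is a triangulated compact connected planar surface with nonempty boundary. The triangulation must be simplicial, except that a boundary component may consist of two parallel edges. For a piece $P$, let $\ell(P)$ be the total length of the boundary and $h(P)+1$ the number of boundary components. Let $j(P)$ be the number of interior vertices, and $z(P)$ the number of interior vertices adjacent to the boundary. By Euler's formula, $P$ has
\begin{equation}\label{eq:euler}
2j(P)+\ell(P)+2h(P)-2
\end{equation}
triangles.

A {\em diagram} $\mD$ consists of a graph $B$ on a subset of $[n]$, without isolated vertices, and a finite set of pieces whose vertices are labelled by $[n]$. Labels may repeat, but the triangles of all the pieces must be mapped to distinct 3-element sets, called the {\em faces} of $\mD$. Every boundary component must be mapped to a closed walk in $B$. Let $|\mD|$ be the space obtained by attaching the pieces to $B$ along these walks, with no other identifications. We require two properties.
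\begin{enumerate}
\item[(D1)] $H_1(|\mD|)=0$.
\item[(D2)] For every nonempty set of pieces, some edge of $B$ is traversed exactly once by their boundaries.
\end{enumerate}
The {\em multiplicity} $\mu(e)$ of an edge $e\in B$ is the total number of times it is traversed. We write $L,h,j,z$ for the sums of $\ell(P),h(P),j(P),z(P)$ over all pieces, so that $L=\sum_e\mu(e)$. We write $k$ for the number of components of $B$.

\begin{LEMMA}\label{lem:order}
The pieces of a diagram can be ordered as $P_1,\ldots,P_m$ so that some edge $e_i\in B$ is traversed exactly once by $P_i$ and not at all by $P_1,\ldots,P_{i-1}$. The graph $B\setminus\{e_1,\ldots,e_m\}$ is a forest with the same components as $B$. Moreover, $h\le k$.
\end{LEMMA}
\begin{proof}
Choose $P_m,P_{m-1},\ldots$ in turn using (D2). In the same order, all triangles of $P_i$ can be collapsed starting from $e_i$. This deforms $|\mD|$ to a graph containing $B\setminus\{e_1,\ldots,e_m\}$, and that graph is a forest by (D1). The ends of $e_i$ are joined by a walk in $B\setminus\{e_i,\ldots,e_m\}$, so deleting the $e_i$ does not change the components of $B$. Finally,
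\[ 0\le\chi(|\mD|)=\chi(B)+\sum_i\chi(P_i)=(k-m)+(m-h). \qedhere \]
\end{proof}

The boundary component of $P_i$ that traverses $e_i$ is its {\em main} component. It has length at least 3. The other components are {\em holes}.

The next lemma produces diagrams. The set $S$ in it will consist of edges at vertices of linear degree. These edges can be reused at little cost, so we hide most of their uses inside the pieces.

\begin{LEMMA}\label{lem:fill}
Let $K$ be a 2-complex on $[n]$ with $H_1(K)=0$, in which every nonempty set of faces has an edge lying in exactly one of them. Let $F$ be a nonempty set of edges of $K$. Let $U\subs[n]$, and let $S$ be a set of edges between $U$ and its complement such that each vertex outside $U$ is in at most one of them. Then there is a diagram with $F\subs B\subs K$, all of whose faces are in $K$, with the following properties, where $L_1=\sum_{e\in B\setminus S}\mu(e)$.
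\begin{enumerate}
\item[(a)] $\mu(e)\ge2$ for $e\in B\setminus F$, and $\mu(e)\ge3$ for $e\in B\setminus(F\cup S)$.
\item[(b)] $j\le 2n+z$.
\item[(c)] $L+|B|\le 14(L_1+|F|+|U|)$.
\item[(d)] If $F$ contains every edge of $K$ that lies in at most one face, then the diagram uses all faces of $K$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
{\em Trimming.} While some edge outside $F$ lies in at most one face, delete it, together with that face if there is one. Then delete the isolated vertices. These operations preserve the vanishing of $H_1$, and under the hypothesis of (d) they remove no face. Call the resulting complex $W$. Let $B_0$ consist of $F$ and the edges lying in at least three faces of $W$. Every other edge of $W$ lies in exactly two faces.

{\em Cutting.} Take a separate copy of each face of $W$, and glue the copies along the edges outside $B_0$. We obtain compact connected surfaces whose boundaries are mapped to closed walks in $B_0$. The hypothesis on $K$ gives (D2), and in particular every surface has a boundary. Let $W^*$ be obtained by attaching the surfaces to $B_0$. Then $W$ arises from $W^*$ by identifying vertices. Each identification either merges two components or adds a summand $\mathbb Z$ to $H_1$. So $H_1(W^*)=0$, and each identification merges two components. Every component of $W^*$ meets $B_0$, so there are at most $n$ components, and $W^*$ has at most $2n$ vertices.

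Let $P$ be one of the surfaces, and let $\hat P$ be the closed surface obtained by shrinking each boundary circle to a point. The map $H_1(P)\to H_1(\hat P)$ is onto, and $H_1(\hat P)\to H_1(P/\partial P)$ is injective. Their composition factors through $H_1(W^*)=0$, because $P/\partial P$ is a quotient of $W^*$. Hence $\hat P$ is a sphere and $P$ is planar.

{\em Zipping.} A {\em spur} is a part $u,x,u$ of a boundary walk with $u\in U$ and $ux\in S$. To {\em zip} it is to glue its two boundary edges together. The {\em tip} $x$ then becomes an interior vertex adjacent to the boundary. Call such an edge $ux$ {\em pendant} if it is not in $F$ and is the only edge of $B_0$ at $x$. For as long as possible, zip a spur that lies on a boundary component of length more than 2, and whose edge is pendant or currently has multiplicity at least 4. Then obtain $B$ from $B_0$ by deleting the pendant edges of multiplicity 0, along with their ends outside $U$.

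Zipping changes the attaching maps by a homotopy, so (D1) holds. An edge traversed exactly once by a set of surfaces is in none of their spurs, so (D2) is preserved. To see that the surfaces are pieces, note that the labels exclude loops and two triangles on the same vertices. Two parallel edges have the same labels, so each is a boundary edge or a zipped edge. But no other boundary or zipped edge meets the tip of a zipped edge. So both are boundary edges, and they form a boundary component.

A pendant edge is traversed only in spurs, so its multiplicity is even. This gives (a). Every interior vertex is either a vertex of $W^*$ or the tip of a zipped spur, which gives (b).

For (c), let $B_1=B\setminus S$, and note that $|B_1|\le L_1+|F|$. A traversal of an edge of $S$ that is not in a spur is next to a traversal of an edge of $B_1$, so there are at most $2L_1$ of these. A remaining spur either forms a whole hole, or is the only spur on a non-pendant edge of $S$. There are at most $h\le k\le|B_1|+|U|$ spurs of the first kind, and at most $|F|+2|B_1|$ of the second. Altogether $L\le 9L_1+8|F|+2|U|$. Since $|B|\le|F|+L/2$ by (a), we get (c).
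\end{proof}

Edges of multiplicity 1 will be expensive in our count. The last lemma of this section shows that they are balanced by edges of high multiplicity. A graph is {\em bridgeless} if each of its edges lies on a cycle.

\begin{LEMMA}\label{lem:link}
In a diagram, let $F\subs B$ be a bridgeless graph containing every edge of multiplicity at most 1. Let $Z$ be a set that contains at least two vertices of every cycle of $F$. Then $\mu(e)\ge1$ for all $e\in F$, and
\[ \sum_{e\in B}|e\cap Z|\,(\mu(e)-2)\ge-4|Z|. \]
\end{LEMMA}
\begin{proof}
A cycle through an edge of multiplicity 0 would be nonzero in $H_1(|\mD|)$, which proves the first statement.

The {\em link} of a vertex $u$ of $B$ is the multigraph whose vertices are the edges of $B$ at $u$, and whose edges are the passages of boundary walks through $u$. If it has $r_u$ components, then $\sum_{e\ni u}(\mu(e)-2)\ge-2r_u$. So it suffices to show that $r=\sum_{u\in Z}r_u$ is at most $2|Z|$.

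Split each $u\in Z$ into $r_u$ vertices, one for each component of its link, and call the components of the resulting space {\em parts}. The $r$ new vertices define the edges of a bipartite multigraph between $Z$ and the parts. By (D1), this is a forest. Each part contains an edge of multiplicity at most 1: if it contains any pieces, apply (D2) to them, and otherwise any of its edges will do. This edge lies on a cycle of $F$. Following the cycle in both directions until it meets $Z$, we see that the part is adjacent to two different vertices of $Z$. Hence there are at most $r/2$ parts, and $r\le|Z|+r/2$.
\end{proof}

\section{Calculations}\label{sec:calc}

In this section $0<\eta\le1$ and $\gamma np^2=1+\eta$, so $p\le n^{-1/2}$. Fix a set $\Omega$ of at most eight real numbers, each at least 1. A {\em weighted diagram} is a diagram together with
\begin{itemize}
\item a distinguished subgraph $F\subs B$,
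\item an integer $D_v\ge\deg_B(v)$ for each vertex of $B$, with $D:=\sum_vD_v\ge\eta n$, and
\item a {\em floor} $\omega_e\in\Omega$ for each edge, such that $B$ with the weights $\omega_e$ has norm at most $9\sqrt n$.
\end{itemize}
The {\em weight} of the edge $e=uv$ is
\[ w_e=\max\Big\{\omega_e,\ \sqrt{\frac{n}{D_uD_v}}\Big\}. \]
Since $D_v\ge\deg_B(v)$, the graph $B$ with the weights $w_e$ has norm at most $10\sqrt n$. Given constants $A$ and $\kappa$, the {\em value} of the weighted diagram is
\[ \Phi=A^{-(L+D)}\,\eta^{2k}\,(1+\kappa)^z\,(1+\eta)^{-2j}\prod_{e\in B}w_e^{\,\mu(e)-2}. \]

\begin{PROP}\label{prop:main}
There are absolute constants $0<\kappa<1$ and $A\ge\max\{10^{10},1/\kappa\}$, independent of $\eta$ and $\Omega$, such that the total value of all weighted diagrams whose faces lie in $Y$ has expectation at most 1.
\end{PROP}

Diagrams are counted up to isomorphisms of the pieces that preserve the labels. We first count unlabelled pieces, then the ways to attach them, and then combine the two.

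\subsection{Pieces}

Brown \cite{Brown} proved that the number of simplicial triangulations of a disc with $\ell\ge3$ labelled boundary vertices and $j$ unlabelled interior vertices is
\[ b_{\ell,j}=\frac{2\,(2\ell-3)!}{(\ell-1)!\,(\ell-3)!}\cdot\frac{(4j+2\ell-5)!}{j!\,(3j+2\ell-3)!}. \]
The first fraction is at most $\ell4^\ell$. As $\binom Mj\le4^j(4/3)^{M-j}$, the second is at most $\gamma^j(16/9)^\ell/(j+1)^2$. Therefore
\begin{equation}\label{eq:brown}
\sum_{j\ge0}b_{\ell,j}\,\gamma^{-j}\le15^\ell.
\end{equation}

A piece is {\em rooted} by choosing a directed edge on a boundary component of length at least 3. Its other boundary components are its holes.

\begin{LEMMA}\label{lem:pieces}
There are absolute constants $0<\kappa<1$ and $A_1$ such that
\[ \sum_P A_1^{-\ell(P)}\,\eta^{h(P)}\,(1+\kappa)^{z(P)}\,\big((1+\eta)\gamma\big)^{-j(P)}\le1, \]
where the sum is over all unlabelled rooted pieces.
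\end{LEMMA}
\begin{proof}
Let $\nu(P)=\eta^{h(P)}((1+\eta)\gamma)^{-j(P)}$, and consider the pieces with $\ell(P)=\ell$. In each hole of length 2, subdivide one edge and its triangle by a new vertex. Then cap each hole with a cone and mark the apex. We obtain a simplicial disc with boundary length at most $\ell$ and with $j'\le j(P)+2\ell$ interior vertices, $h(P)$ of them marked. The piece can be recovered from this disc and one of four options per mark, which says which neighbour of the apex, if any, was a subdividing vertex. Since $\sum_h\binom{j'}{h}\eta^h=(1+\eta)^{j'}$, inequality \eqref{eq:brown} gives
\[ \sum_{\ell(P)=\ell}\nu(P)\le4^\ell(2\gamma)^{2\ell}\sum_{\ell'\le\ell}\sum_{j'}b_{\ell',j'}\gamma^{-j'}\le A_2^\ell \]
for an absolute constant $A_2\ge1$.

Next, write $(1+\kappa)^{z(P)}=\sum_I\kappa^{|I|}$, where $I$ ranges over the sets of interior vertices adjacent to the boundary. For each vertex of $I$, choose an edge to the boundary and slit the piece along it. This gives a rooted piece $P'$ with $\ell(P')=\ell+2|I|$ and $\nu(P')\ge\nu(P)$. The pair $(P,I)$ is determined by $P'$ and the set of tips of the slits, which is a set of boundary vertices of $P'$. With $\kappa=1/(8A_2^2)$ we get
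\[ \sum_{\ell(P)=\ell}(1+\kappa)^{z(P)}\nu(P)\le\sum_{i\ge0}\kappa^i(2A_2)^{\ell+2i}\le2(2A_2)^\ell. \]
The lemma follows with $A_1=8A_2$.
\end{proof}

\subsection{Walks}

For each weighted diagram, fix an order of the pieces and edges $e_i$ as in Lemma~\ref{lem:order}. Let $R=B\setminus\{e_1,\ldots,e_m\}$, and choose a root in each of the $k$ components of this forest. The {\em mark} of an edge records its floor and whether it is in $F$, so there are at most 16 marks. Let $Q_i$ be the walk between the two ends of $e_i$ given by the rest of the main boundary of $P_i$, in either direction. We attach the mark of $e_i$ to $Q_i$. The marked forest and the set of marked walks $\{Q_1,\ldots,Q_m\}$ determine $B$ and all of its marks.

For a walk $Q$ from $u$ to $v$ put
\[ \xi(Q)=\sqrt{D_uD_v}\prod_{e\in Q}\frac{w_e}{20\sqrt n}, \]
where edges are counted with multiplicity. The vector $(\sqrt{D_v})_v$ has squared length $D$, and the weighted graph $B$ has norm at most $10\sqrt n$. So the sum of $\xi(Q)$ over all walks of positive length in $B$ is at most $\sum_{r\ge1}2^{-r}D=D$.

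\begin{CLAIM}\label{cl:walks}
Fix the vertex set of $B$, the numbers $D_v$ and the marked forest $R$. The sum of $\prod_i\xi(Q_i)$ over all sets of marked walks that arise from weighted diagrams with these data is at most $e^{16D}$.
\end{CLAIM}
\begin{proof}
We grow a random marked graph from $R$ in rounds. In each round we examine all marked walks in the current graph that have distinct non-adjacent ends, have length at most $n^3$, and were not examined before. We select each of them independently with probability $\xi/(1+\xi)$. For each selected walk, we add the edge joining its ends, with the mark of the walk. We stop if no walk is selected, or if two selected walks have the same pair of ends.

Let $\{Q_i\}$ come from a weighted diagram, and consider the event that the selected walks are exactly these. By Lemma~\ref{lem:order}, each $Q_i$ does get examined if the earlier choices agree with this event. Moreover, every walk examined along the way is a walk in $B$. So the probability of the event is
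\[ \prod_i\xi(Q_i)\prod_{Q\text{ examined}}\frac1{1+\xi(Q)}\ \ge\ e^{-16D}\prod_i\xi(Q_i). \]
Different sets of walks give disjoint events, and the claim follows.
\end{proof}

\subsection{The first moment}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $\kappa$ from Lemma~\ref{lem:pieces}, and $A=\max\{10^{10},20A_1,1/\kappa\}$. The faces of a diagram are distinct. So by \eqref{eq:euler}, the probability that they all lie in $Y$ is a product of a factor $p^2$ for each interior vertex, $p^{\ell-2}$ for each main component of length $\ell$, and $p^{\ell+2}$ for each hole of length $\ell$. We split the edge weights as
\[ \prod_{e\in B}w_e^{\,\mu(e)-2}=\prod_{e\in R}w_e^{-2}\ \cdot\ \prod_{i=1}^m\Big(w_{e_i}^{-1}\prod_{e\in Q_i}w_e\Big)\ \cdot\prod_{\text{holes }C}\ \prod_{e\in C}w_e, \]
and use $\eta^{2k}\le\eta^k\eta^h$. A weighted diagram is specified by the data of Claim~\ref{cl:walks}, the marked walks $Q_i$, an unlabelled rooted piece for each $Q_i$, and the labels on the holes and the interior vertices. We sum over these in the reverse order.

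{\em Interior vertices.} Their labels, their powers of $p$ and the factor $(1+\eta)^{-2j}$ together contribute at most $(np^2)^j(1+\eta)^{-2j}=((1+\eta)\gamma)^{-j}$.

{\em Holes.} The labels on a hole of length $\ell$ form a closed walk $C$ in $B$. Taking a trace shows that the sum of $\prod_{e\in C}w_e$ over these walks is at most $n(10\sqrt n)^\ell$. Together with $p^{\ell+2}$, the hole contributes at most $10^\ell$.

{\em Main components.} Suppose the main component of $P_i$ has length $\ell$, and $e_i=uv$. Since $w_{e_i}^{-1}\le\sqrt{D_uD_v/n}$, we have
\[ p^{\ell-2}\,w_{e_i}^{-1}\prod_{e\in Q_i}w_e\le20^\ell\,\xi(Q_i). \]

{\em Pieces and walks.} Apart from $\xi(Q_i)$, the piece $P=P_i$ now carries a factor of at most
\[ (20/A)^{\ell(P)}\eta^{h(P)}(1+\kappa)^{z(P)}\big((1+\eta)\gamma\big)^{-j(P)}. \]
By Lemma~\ref{lem:pieces}, this sums to at most 1. By Claim~\ref{cl:walks}, the sum over the sets of walks is then at most $e^{16D}$.

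{\em The forest.} It remains to sum $A^{-D}e^{16D}\eta^k\prod_{e\in R}w_e^{-2}$. A root $x$ contributes $\eta\le D_xD/n$. Any other vertex $x$, with parent $u$, contributes $w_{xu}^{-2}\le D_xD_u/n$, and the sum of this over $u$ is $D_xD/n$. Suppose $B$ has $v\le D$ vertices. There are at most $n^v/v!$ vertex sets, $2^v$ sets of roots and $16^v$ markings of $R$. Also $\prod_xD_x\le2^D$ and $D^v/v!\le e^D$, and there are at most $2^D$ sequences of positive integers with sum $D$. So the whole sum is at most
\[ \sum_{D\ge1}\big(128e^{17}/A\big)^D\le1. \qedhere \]
\end{proof}

\section{Running the process}\label{sec:proc}

We now prove Theorem~\ref{thm:main}. Set
\[ \theta=A^{-200},\qquad \delta=\theta^{51},\qquad \eta=\theta^{52},\qquad \lambda=\theta^2\sqrt n,\qquad N=n\log^4n. \]
We will also use two sample sizes, $s_1=\theta^{50}n$ and $s_2=\delta n/4$. Let $a_1$ and $a_2$ be the constants given by
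\[ a_1^2=\tfrac1{50}\sqrt{n/s_1}\qquad\mbox{and}\qquad a_2=\tfrac1{50}\sqrt{n/s_2}, \]
and take $\Omega=\{1,\theta^{-1},a_1,a_1^2,a_2,a_2^2\}$.

By monotonicity, we may assume that $\gamma np^2=1+\eta$. By Proposition~\ref{prop:main} and Markov's inequality, with probability at least $1-e^{-\eta n}$ we have
\begin{equation}\label{eq:total}
\sum\Phi\le e^{\eta n},
\end{equation}
where the sum is over all weighted diagrams with faces in $Y$. The rest of the argument is deterministic. We fix a complex $Y$ satisfying \eqref{eq:total} and an arbitrary spanning tree $T$, and assume that $n$ is large.

\subsection{The stopping time}

Given a graph $G$ and a vertex set $Z$, let $M_Z$ be the matrix indexed by $Z$ with zero diagonal whose $(u,v)$ entry counts the common neighbours of $u$ and $v$ outside $Z$. We call $Z$
\begin{itemize}
\item a {\em cluster} if $|Z|\le\delta n$ and $\|G[Z]\|\ge\lambda$, and
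\item a {\em hub set} if $|Z|\le n^{0.4}$ and $\|M_Z\|\ge2\lambda^2$.
\end{itemize}
A {\em nucleus} is a cluster or a hub set. A tree has no nucleus, because $\sqrt{2\delta n}<\lambda$ and its codegrees are at most 1.

Run the process from $T$, one edge at a time. Let $G$ be the first graph that has a nucleus, or the final graph if none appears. One edge changes $\|G[Z]\|$ by at most 1 and $\|M_Z\|$ by at most $\sqrt{|Z|}$. So in either case
\begin{equation}\label{eq:stop}
\|G[Z]\|\le\lambda+1\ \mbox{ if }|Z|\le\delta n,\qquad\qquad\|M_Z\|\le3\lambda^2\ \mbox{ if }|Z|\le n^{0.4}.
\end{equation}

Let $U$ be the set of vertices of degree at least $6\theta^2n$ in $G$. Let $S$ consist of the edges $ux\in G$ such that $x\notin U$ and $u$ is the only neighbour of $x$ in $U$. This is a union of disjoint stars, so $\|S\|\le\sqrt n$.

\begin{LEMMA}\label{lem:norm}
We have $|U|\le\frac1{2\theta^2}$, and every $H\subs G\setminus S$ with at most $10N$ edges satisfies $\|H\|\le4\theta\sqrt n$.
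\end{LEMMA}
\begin{proof}
By \eqref{eq:stop}, all codegrees in $G$ are at most $3\theta^4n$. If $U$ had $r=\lceil\frac1{3\theta^2}\rceil\le\frac1{2\theta^2}$ vertices, then their neighbourhoods would cover at least $6\theta^2nr-\frac32r^2\theta^4n>n$ vertices. This proves the first statement. It follows that a vertex of $U$ is in at most $|U|(3\theta^4n+1)\le2\theta^2n$ edges outside $S$. So $G\setminus S$ has maximum degree at most $6\theta^2n$.

Let $Z_1\subs Z_2$ be the sets of vertices with degree at least $n^{0.7}$ and at least $n^{0.1}$ in $H$. Then $|Z_1|\le n^{0.4}$ and $|Z_2|\le\delta n$. The edges of $H$ inside $Z_2$ have norm at most $\lambda+1$. For the edges between $Z_1$ and the complement of $Z_2$, the squared norm is the norm of the Gram matrix of the neighbourhoods. This is at most $6\theta^2n+\|M_{Z_1}\|\le7\theta^2n$. For any other edge, the product of the degrees of its ends is at most $n^{0.8}$, so these edges have norm at most $n^{0.4}$. The three bounds add up to less than $4\theta\sqrt n$.
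\end{proof}

For $E\subs G$, let $K(E)$ be the smallest complex that contains $T\cup E$ and, with each of its edges outside $T$, contains the face that added this edge. It collapses to $T$, and in any nonempty set of its faces, the edge added by the last one lies in no other. So Lemma~\ref{lem:fill} applies to $K(E)$, and we always apply it with the sets $U$ and $S$ above. Note also that an edge of $K(E)$ lying in at most one face belongs to $T\cup E$.

Consider a diagram obtained in this way, with $|B|\le10N$. Its {\em standard floors} are $\omega_e=1$ for $e\in S$ and $\omega_e=\theta^{-1}$ otherwise. They have norm at most $5\sqrt n$ by Lemma~\ref{lem:norm}, so they are allowed. We write $t^+=\max\{t,0\}$.

\begin{LEMMA}\label{lem:value}
Suppose such a diagram is weighted, with the graph $F$ of Lemma~\ref{lem:fill} as its distinguished subgraph, and with $D\le2|B|+s$ for some $s\le N$. Let $k_F$ be the number of components of $F$. Then
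\begin{equation}\label{eq:gen}
\Phi\ge e^{-5\eta n}\,\eta^{2k_F}\,(1+\kappa/2)^z\,A^{-(L+D)}\prod_{e\in B}\omega_e^{\,\mu(e)-2}\prod_{e\in F}\Big(\frac{\omega_e}{w_e}\Big)^{(2-\mu(e))^+}.
\end{equation}
If the floors are the standard ones, then
\begin{equation}\label{eq:std}
\Phi\ge e^{-6\eta n}\,\eta^{2k_F}\,(1+\kappa/2)^z\,\theta^{-L_1/6+3|F|}\,A^{-s}\prod_{e\in F}w_e^{-(2-\mu(e))^+}.
\end{equation}
\end{LEMMA}
\begin{proof}
By Lemma~\ref{lem:fill}(b), we have
\[ (1+\kappa)^z(1+\eta)^{-2j}\ge e^{-4\eta n}(1+\kappa/2)^z. \]
Since $w_e\ge\omega_e$, and $\mu(e)\ge2$ outside $F$, the product $\prod_ew_e^{\mu(e)-2}$ is at least the product of the last two terms in \eqref{eq:gen}.

It remains to account for $\eta^{2k}$. At most $k_F$ components of $B$ contain an edge of $F$. Only $o(n)$ components contain a vertex of $U$ or a vertex with $D_v\ge n^{0.1}$, and together they cost a factor of at least $e^{-\eta n}$. In any other component, pick an edge $e$. It has $\mu(e)\ge3$ and $w_e\ge n^{0.4}\ge\eta^{-2}\omega_e$, so we have not yet used a factor $\eta^{-2}$ of $w_e^{\mu(e)-2}$. This pays for the component and proves \eqref{eq:gen}.

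For the standard floors, Lemma~\ref{lem:fill}(a) gives $\sum_{e\in B\setminus S}(\mu(e)-2)\ge L_1/3-2|F|$. Lemma~\ref{lem:fill}(c) gives $L+D\le28(L_1+|F|+|U|)+s$. Now \eqref{eq:std} follows, because $A^{28}\le\theta^{-1/6}$ and $|U|$ is bounded.
\end{proof}

\begin{LEMMA}\label{lem:small}
If $E\subs G$ and $|E|\le n\log^2n$, then $K(E)$ has fewer than $N$ faces.
\end{LEMMA}
\begin{proof}
Suppose not. We first find a set $E'$ of at most $n\log^2n$ edges such that $K(E')$ has between $N$ and $2N$ faces. If $K(\{e\})$ has at least $N$ faces for some $e\in G$, take the earliest such edge. It was added using two earlier edges, so $K(\{e\})$ has fewer than $2N$ faces. Otherwise, add the edges of $E$ to $E'$ one at a time until the number of faces reaches $N$.

Apply Lemma~\ref{lem:fill} to $K(E')$ with $F=T\cup E'$, and use $D_v=\deg_B(v)$ and the standard floors. By part (d) of that lemma, the diagram has at least $N$ faces. By \eqref{eq:euler} and part (b), it has at most $2j+2L\le4n+2z+2L$ faces. So part (c) shows that $z+L_1=\Omega(N)$. All weights are at most $\sqrt n$, and \eqref{eq:std} gives
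\[ \Phi\ge e^{-O(n\log^3n)}(1+\kappa/2)^z\theta^{-L_1/6}=e^{\Omega(N)}. \]
This contradicts \eqref{eq:total}.
\end{proof}

\subsection{No nucleus appears}

A nucleus is too large for our bounds to apply to it directly. Instead, we show that it contains many smaller subgraphs, and add up the values of their diagrams.

\begin{LEMMA}\label{lem:sample}
Suppose $G$ has a nucleus. Then there are a vertex set $Z$, a number $s$, numbers $d_u\ge0$ for $u\in Z$ with $\sum_{u\in Z}d_u=s$, a family $\mF$ of bridgeless subgraphs of $G$, and positive numbers $q(F)$ for $F\in\mF$, with the following properties. Put $d_x=1$ for $x\notin Z$, and $\bar w_{uv}=\sqrt{n/(d_ud_v)}$.
\begin{enumerate}
\item[(a)] $\sum_{F\in\mF}q(F)\ge e^{-3s}$, and $s/2\le|F|\le2s$ for every $F\in\mF$.
\item[(b)] For $F\in\mF$, we have $\bar w_e\ge\sqrt{n/s}$ for all $e\in F$, and $\prod_{e\in F}\bar w_e\le(8/\theta^2)^{|F|}/q(F)$.
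\item[(c)] Either $s=s_1$, $|Z|\le\delta n$, and all edges of these graphs have both ends in $Z$; or $s=s_2$, $|Z|\le n^{0.4}$, and all of them have exactly one end in $Z$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
We use the following observation. Suppose some items have sizes in $(0,1]$ with total at least $2s$. Discard items until the total is between $2s$ and $3s$, and let $q(I)$ be the product of the sizes in a set $I$ of the remaining items. Choosing items one at a time shows that
\begin{equation}\label{eq:items}
\sum_{|I|=s}q(I)\ge\frac{s^s}{s!}\ge1,\qquad\mbox{while}\qquad\sum_Iq(I)\le e^{3s}.
\end{equation}

{\em Suppose $G$ has a cluster $Z$.} Let $s=s_1$, let $\psi\ge0$ be a unit eigenvector for the largest eigenvalue of $G[Z]$, and put $d_u=s\psi_u^2$. The sum of $2\psi_u\psi_v$ over the edges $uv$ of $G[Z]$ is at least $\lambda$. Discard the $s$ edges with the largest terms. They contribute at most $\sqrt{2s}\le\lambda/2$, so every remaining edge has $2\psi_u\psi_v\le\sqrt{2/s}$. Our items are the remaining edges with $\psi_u\psi_v>0$, with sizes $q_{uv}=8s\psi_u\psi_v/\lambda$. These sizes are at most 1 and have total at least $2s$. Also $\bar w_e\ge\sqrt{n/s}$ and $\bar w_e=8/(\theta^2q_e)$.

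Let $\mF$ consist of the graphs obtained from sets of $s$ items by deleting all bridges, and let $q(F)=\prod_{e\in F}q_e$. There are fewer than $|Z|\le s/2$ bridges. A set of $s$ items is the disjoint union of a member of $\mF$ and another set of items, so \eqref{eq:items} gives $\sum_Fq(F)\ge e^{-3s}$.

{\em Suppose $G$ has a hub set $Z$ but no cluster.} Let $s=s_2$, let $\psi\ge0$ be a unit eigenvector for the largest eigenvalue of $M_Z$, and put $d_u=s\psi_u^2$. For $x\notin Z$, let $y_x$ be the sum of $\psi_u\psi_v$ over the ordered pairs of distinct neighbours $u,v\in Z$ of $x$. Then $\sum_xy_x\ge2\lambda^2$. Let $X$ be the set of the $\delta n/2$ vertices with the largest $y_x$. As $X\cup Z$ is not a cluster,
\[ \sum_{x\in X}y_x\le\sum_{x\in X}\Big(\sum_{u\in Z,\ ux\in G}\psi_u\Big)^2\le\|G[X\cup Z]\|^2<\lambda^2. \]
So the other vertices satisfy $y_x\le2\lambda^2/(\delta n)$, and their $y_x$ add up to at least $\lambda^2$. Our items are those of them with $y_x>0$, with sizes $2sy_x/\lambda^2$. Again the sizes are at most 1 and have total at least $2s$.

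Give each path $uxv$ with $u,v\in Z$ the size $4s\psi_u\psi_v/\lambda^2$, and ignore the paths of size 0. The size of $x$ is the total size of the paths with middle vertex $x$. Thus \eqref{eq:items} also holds for sets of such paths with distinct items as their middle vertices. Let $\mF$ consist of the graphs obtained from $s$ such paths by deleting all bridges. This deletes fewer than $|Z|$ whole paths. Let $q(F)$ be the product of the sizes of the remaining paths. Then (a) follows as before. Finally, $\bar w_{ux}=\sqrt{n/s}/\psi_u\ge\sqrt{n/s}$, and $\bar w_{ux}\bar w_{vx}$ is $4/\theta^4$ divided by the size of $uxv$. This gives (b).
\end{proof}

\begin{PROP}\label{prop:nonuc}
The graph $G$ has no nucleus.
\end{PROP}
\begin{proof}
Suppose it has one, and apply Lemma~\ref{lem:sample}. Put $\omega=\frac1{50}\sqrt{n/s}\ge\theta^{-24}$. Put $a=a_1$ or $a=a_2$, according to the case in Lemma~\ref{lem:sample}(c). In both cases $a^{|e\cap Z|}=\omega$ for all edges $e$ of the graphs in $\mF$, and our choice of constants gives
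\begin{equation}\label{eq:err}
e^{-6\eta n}\,\eta^{2|Z|}\,a^{-4|Z|}\ge e^{-s}.
\end{equation}

Fix $F\in\mF$ and apply Lemma~\ref{lem:fill} to $K(F)$ and $F$. By Lemma~\ref{lem:small}, the diagram has $|B|\le10N$. Every cycle of $F$ has at least two vertices in $Z$. So $k_F\le|Z|$, and Lemma~\ref{lem:link} applies. Let $D_v=\deg_B(v)+\lfloor d_v\rfloor$ for $v\in Z$, and $D_v=\deg_B(v)$ otherwise. Then $D_v\ge d_v$ for all vertices of $B$, and $\eta n\le D\le2|B|+s$. We will choose floors such that
\begin{equation}\label{eq:goal}
\Phi\ge e^{4s}q(F).
\end{equation}
In both cases below, the floors on $F$ are at most $\sqrt{n/s}$, so $w_e\le\bar w_e$ for $e\in F$. Recall also that $\mu(e)\ge1$ on $F$.

{\em Case 1: $L_1\ge72s$.} We use the standard floors. By \eqref{eq:std}, \eqref{eq:err} and Lemma~\ref{lem:sample},
\[ \Phi\ge e^{-s}\,\theta^{-12s+6s}A^{-s}\,(\theta^2/8)^{2s}\,q(F)\ge e^{4s}q(F). \]

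{\em Case 2: $L_1<72s$.} Now Lemma~\ref{lem:fill}(c) gives $L+|B|\le1050s$, so $L+D\le2101s$. We use the floors $\omega_e=a^{|e\cap Z|}$. The edges with floor at most $\omega$ have weighted norm at most $\omega\sqrt{2|B|}\le\sqrt n$. A larger floor occurs only when $s=s_2$ and both ends are in $Z$, and those edges have weighted norm at most $\omega^2|Z|=o(\sqrt n)$. So these floors are allowed. Lemma~\ref{lem:link} gives $\prod_{e\in B}\omega_e^{\mu(e)-2}\ge a^{-4|Z|}$. Hence by \eqref{eq:gen}, \eqref{eq:err} and Lemma~\ref{lem:sample},
\[ \Phi\ge e^{-s}A^{-2101s}\prod_{e\in F}\frac{\omega}{\bar w_e}\ge e^{-s}A^{-2101s}\Big(\frac{\omega\theta^2}{8}\Big)^{s/2}q(F)\ge e^{4s}q(F), \]
where we used $\omega\theta^2\ge A^{4400}$.

This proves \eqref{eq:goal}. Different members of $\mF$ give different weighted diagrams, because $F$ is the distinguished subgraph. Their total value is at least $e^{4s}e^{-3s}=e^s>e^{\eta n}$, contradicting \eqref{eq:total}.
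\end{proof}

\subsection{The final graph}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:nonuc}, $G$ is the final graph of the process. Let $M=|G\setminus T|$ and $s=n\log^2n$. We may assume that $M\ge s$.

For a set $E$ of $s$ edges of $G\setminus T$, apply Lemma~\ref{lem:fill} to $K(E)$ with $F=T\cup E$. By Lemma~\ref{lem:small}, we have $|B|\le10N$. Use the standard floors and $D_v=\deg_B(v)+\lfloor s/n\rfloor$. Then all weights are at most $n^{3/2}/s$. Each edge of $E$ lies on a cycle of $F$, so its multiplicity is at least 1 by (D1). The edges of $T$ cost a factor of at least $n^{-n}$ in total. So \eqref{eq:std} gives
\[ \Phi\ge e^{-O(n\log n)}\,\theta^{3s}A^{-s}\Big(\frac{s}{n^{3/2}}\Big)^s\ge\Big(\frac{\theta^4s}{n^{3/2}}\Big)^s. \]
There are at least $(M/s)^s$ choices of $E$, and they give different weighted diagrams. By \eqref{eq:total}, we have $(\theta^4M/n^{3/2})^s\le e^{\eta n}$, and so $M\le2\theta^{-4}n^{3/2}$. Since $T$ was arbitrary, the proof is complete.
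\end{proof}

\section{Concluding remarks}\label{sec:last}

The main open problem is still the conjecture of \cite{KPS} that the threshold for all trees is exactly $\frac1{2\sqrt n}$. Our proof compares two quantities that are linear in $n$: the entropy of using vertices inside triangulated discs, and the cost of a nucleus. Just above $(\gamma n)^{-1/2}$ the first is negligible, which is why crude constants were enough for the second. Near $\frac1{2\sqrt n}$ this is no longer so, and one would need to estimate both precisely.

Corollary~\ref{cor:top} says that the complex is at least $\Omega(n/\log n)$ faces away from being shellable. It would be interesting to find the true order of this distance, and of the least number of critical edges in a discrete Morse function.

Finally, one can ask when the $d$-dimensional Linial--Meshulam complex becomes shellable for $d\ge3$. Our count relies on the fact that the boundaries of pieces are walks, so that a matrix norm controls their number. In higher dimensions they are hypersurfaces, and a different tool seems to be needed.

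\end{document}
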